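# Minimal triangulations of handlebodies and the shape of the $L_g$ graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several questions of Jaco and Rubinstein about handlebodies of higher genus are considered. The genus-$g$-handlebody is shown to have $(\mu g/e)^g e^{o(g)}$ minimal triangulations, where $\mu\approx 4156$ is an explicit constant. The layered ones number $g^ge^{O(g)}$ and form an exponentially small fraction of these. The $L_g$ graph, which is a tree with one loop for $g=1$, is shown to be one-ended, non-amenable and not hyperbolic for every $g\ge2$. More generally, for $g\geq 3$, no subgroup of the mapping class group that preserves a rational Lagrangian has codimension one. Finally, the frequency of the $2$-symmetric vertices of $L_g$ is found up to an exponential factor, and the largest distance from a vertex to a $2$-symmetric one is shown to have order $g\log g$.

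**Contents**

1. Introduction
2. Triangulations without interior edges
3. The number of minimal triangulations of a handlebody
4. The number of minimal layered-triangulations
5. The $L_g$ graph
6. $2$-symmetric triangulations

## 1. Introduction

A solid torus can be triangulated with one tetrahedron, and in only one way. A handlebody of genus $2$ needs four tetrahedra, and a computation of Burton, reported in [11], finds $196$ ways to use them. Something similar happens to the graph $L_g$, whose vertices are the one-vertex triangulations on the boundary of the genus-$g$-handlebody, up to homeomorphism of the handlebody, and whose edges are diagonal flips. Jaco and Rubinstein [11] describe $L_1$ completely and derive the theory of layered solid tori from that description, but they leave the structure of $L_g$ open for $g\ge2$.

They ask how many minimal layered-triangulations a handlebody has, whether all minimal triangulations are layered, what $L_g$ looks like, and how the $2$-symmetric triangulations are distributed in it. These questions are our subject. We do not settle the minimality conjectures of [11], and we count the layered-triangulations only up to an exponential factor.

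In Sections 2, 3 and 4 we count. Let $m_g$ be the number of minimal triangulations of the orientable genus-$g$-handlebody, up to isomorphism, and let $\ell_g$ be the number that are layered.

**Theorem A.** *With the constant $\mu\approx4156$ defined in Section 3,*
$$m_g=\left(\frac{\mu g}{e}\right)^g e^{O(g^{2/3}\log g)},\qquad g^ge^{-O(g)}\le \ell_g\le g^{O(1)}\left(\frac{318\,g}{e}\right)^g .$$
*In particular, $\ell_g/m_g<13^{-g}$ for large $g$.*

Minimality amounts to a global condition, namely that a certain graph be a tree. We use the familiar device of directing a tree toward a root to replace this by a condition on each face, and then show that little has been lost. Related counts of face pairings occur in work of Frigerio, Martelli and Petronio [8], Dunfield and Thurston [6], and Chapuy and Perarnau [3].

In Section 5 we turn to $L_g$. The graph $L_1$ is hyperbolic and has infinitely many ends. Neither property persists.

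**Theorem B.** *For $g\geq2$, the graph $L_g$ has exactly one end, is non-amenable, and is not Gromov hyperbolic.*

Up to quasi-isometry, $L_g$ is a coset graph of the handlebody group, a subgroup that Hamenstädt and Hensel [9] showed to be exponentially distorted in the mapping class group. By Sageev's construction [16], a second end would give an action of the mapping class group on a CAT(0) cube complex with no fixed point. Culler and Vogtmann [4] excluded such actions on trees. Our proof passes invariance along commuting elements, as is done for other purposes in [1] and [4]. It starts from the classical homological obstruction to extending a homeomorphism over a handlebody (see [2]).

In Section 6 we consider the $2$-symmetric vertices, at which a layered handlebody folds up to a closed manifold. By the *flip walk* we mean the random walk on $L_g$ that flips, at each step, a uniformly chosen edge of the current triangulation.

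**Theorem C.** *The flip walk spends a proportion $g^{-g}e^{O(g)}$ of its time at $2$-symmetric vertices. Every vertex of $L_g$ is within distance $O(g\log g)$ of a $2$-symmetric vertex. As $g\to\infty$, the walk spends a proportion $1-o(1)$ of its time at distance more than $\frac13 g\log g$ from all of them.*

This is an application of the encoding method of Sleator, Tarjan and Thurston [17] and a diameter bound of Disarlo and Parlier [5].

Section 5 can be read independently of the others.

## 2. Triangulations without interior edges

Triangulations are understood as in [11], so faces of a single tetrahedron may be identified. Handlebodies are orientable and logarithms are natural.

A *gluing* consists of $t$ numbered copies of the standard oriented tetrahedron, some disjoint pairs of their faces, and an orientation reversing identification for each pair. A given pair of faces can be identified in three ways. The unpaired faces are the *boundary faces*.

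Renumbering the tetrahedra and rotating them gives an action of a group of order $t!\,12^t$ on gluings. The stabilizer of a connected gluing has order at most $12t$. Hence, for any family of connected orientable triangulations with $t$ tetrahedra,
$$\#\{\text{isomorphism classes}\}=t^{O(1)}\,\frac{\#\{\text{gluings}\}}{t!\,12^t}. \tag{2.1}$$

Before the identifications are made, we call the vertices of the tetrahedra *corners* and their edges *angles*. The *corner graph* $\Lambda$ has the $4t$ corners as vertices. It has three edges for each pair of faces, joining the corners that are matched. In the same way, the angles are joined into paths and cycles, one for each edge of the identification space.

**2.1. Lemma.** *Suppose $\Lambda$ is a forest. Then the identification space is a disjoint union of handlebodies, every edge lies in the boundary, and the vertices correspond to the components of $\Lambda$.*

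*Proof.* Suppose there were a cycle of angles. Following one endpoint around it, twice if necessary, would give a closed walk in $\Lambda$ without backtracking. So the angles form paths, and every edge is a boundary edge.

The link of a vertex consists of triangles glued in the pattern of a tree, and is a disk. We therefore have an orientable manifold. Deleting a small neighborhood of the $1$-skeleton, which lies in the boundary, does not change its homeomorphism type. What remains is a collection of balls glued along disjoint disks. ∎

The number $3g-2$ in the next lemma is from [11].

**2.2. Lemma.** *The minimal triangulations of the genus-$g$-handlebody are given precisely by the gluings of $3g-2$ tetrahedra whose corner graph is a tree. Such a gluing has $4g-3$ pairs of faces.*

*Proof.* If $t=3g-2$ and $\Lambda$ is a tree, there are $(4t-1)/3=4g-3$ pairs. By Lemma 2.1 we have a handlebody, and its genus is $(4g-3)-t+1=g$.

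Now take any triangulation of this handlebody. Suppose it has $v_\partial$ boundary vertices, $v$ interior vertices and $e$ interior edges. The Euler characteristics of the handlebody and its boundary give
$$t=3g-3+v_\partial+e-v .$$
The link of an interior vertex has at least three vertices, so $2e\geq3v$. Hence $t\ge 3g-2$, with equality only if $v_\partial=1$ and $e=v=0$. In that case the only vertex link is a disk with no interior vertices. Its dual graph, which is $\Lambda$, is a tree. ∎

*Two enlargements.* To *stack* a new vertex $x$ on a boundary face $ABC$ is to attach a new tetrahedron $ABCx$ along that face. This adds one component to $\Lambda$ and creates no cycle.

**(I)** Stack $x$ on $ABC$ and then $y$ on $ABx$. In the last tetrahedron, identify $(A,x,y)$ with $(x,y,B)$. This identification reverses orientation, and it adds a path $A,x,y,B$ to $\Lambda$. So, at the cost of two tetrahedra, we join the components of $A$ and $B$. If these were different, no cycle is created. If they were the same, exactly one is created.

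**(II)** Stack $x$ on $ABC$, then $y$ on $ABx$, and then $z$ on $Axy$. Identify the face $xyz$ with any old boundary face other than $ABC$. Each of the three new components is attached to an old one by a single edge. So, at the cost of three tetrahedra, we connect two boundary faces without creating a cycle or changing the number of components of $\Lambda$.

## 3. The number of minimal triangulations of a handlebody

A *directed gluing* is a gluing in which each corner has chosen one of its three faces as its *exit*, subject to two conditions:

- every exit is a paired face;
- when a pairing matches two corners, exactly one of them exits through the corresponding face.

Equivalently, $\Lambda$ is directed so that each corner has exactly one outgoing edge. Each component of $\Lambda$ then contains exactly one cycle. The number of tetrahedra is a multiple $3n$ of three, and there are $4n$ pairs of faces. Let $D_n$ be the number of directed gluings of $3n$ tetrahedra, and put
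$$d_n=\frac{D_n}{(3n)!\,12^{3n}}.$$

For real $a,d\ge0$ with $2a+d\le2$, set $b=2-2a-d$ and $c=1+a$. With the convention $0^0=1$, define
$$\Psi(a,d)=\frac{9^a\,48^b\,12^c\,36^d\,(4-d)^{4-d}(4+d)^{4+d}}{12^3\,4^4\,a^a\,b^b\,c^c\,d^d},\qquad \mu=\max\Psi .$$
The function $\log\Psi$ is concave. Indeed, its second derivative in the direction $(x,y)$ is
$$-\frac{x^2}{a}-\frac{x^2}{c}-\frac{(2x+y)^2}{b}+\Big(\frac{8}{16-d^2}-\frac1d\Big)y^2\le-\frac{y^2}{4a+b}+\frac{y^2}{6}\le0 .$$
Its critical point satisfies $64a(1+a)=3b^2$ and $4d(4-d)=3b(4+d)$. Solving gives $a\approx0.0317$, $d\approx1.102$ and $\mu\approx4156$.

**3.1. Lemma.** $d_n=n^{O(1)}(\mu n/e)^n$.

*Proof.* There are $81$ ways to choose the exits in one tetrahedron. Sorted by the number of corners exiting through each of the four faces, they are as follows.

| Exits through the faces | $1,1,1,1$ | $2,1,1,0$ | $2,2,0,0$ | $3,1,0,0$ |
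|---|---|---|---|---|
| Number of choices | 9 | 48 | 12 | 12 |

Suppose there are $A,B,C,D$ tetrahedra of these four kinds, so that $A+B+C+D=3n$.

A face with one exit must be paired with a face with two exits, and the identification is then determined. This requires $4A+2B+D=B+2C$, which gives
$$C=n+A,\qquad B=2n-2A-D .$$
There are then $4n-D$ faces with one exit, and the same number with two.

Each of the $D$ faces with three exits must be paired with one of the $4n+D$ faces with no exit. Here all three identifications are allowed. Consequently
$$d_n=\frac1{12^{3n}}\sum_{A,D}\frac{9^A\,48^B\,12^C\,36^D}{A!\,B!\,C!\,D!}\cdot\frac{(4n-D)!\,(4n+D)!}{(4n)!}. \tag{3.1}$$

By Stirling's formula, the contribution of $(A,D)$ is $n^{O(1)}(n/e)^n\,\Psi(A/n,D/n)^n$. There are $O(n^2)$ terms, and one of them has $(A/n,D/n)$ within $O(1/n)$ of the critical point. ∎

**3.2. Lemma.** *There is a constant $K$ such that, for large $n$, at least half of the directed gluings of $3n$ tetrahedra have at most $Kn^{2/3}$ cycles in their corner graph.*

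*Proof.* Fix any choice of exits that can be completed to a directed gluing, and choose the pairings uniformly at random. Let $L=\lfloor n^{1/3}\rfloor$. Start at a given corner and follow the outgoing edges for $L$ steps, revealing a pairing only when it is used. Stop if a tetrahedron is visited for a second time.

A corner never exits through the face by which we entered it. So, until we stop, each step reveals a new pairing. By the proof of Lemma 3.1, the face we arrive at is uniform among at least $2n-L$ faces. At most $4L$ of these belong to tetrahedra already visited. The probability that the given corner lies on a cycle of length at most $L$ is therefore at most $4L^2/(2n-L)$.

There are $12n$ corners, so the expected number of such cycles is $O(L^2)$. The cycles are disjoint, so at most $12n/L$ of them are longer than $L$. Markov's inequality finishes the proof. ∎

**3.3. Theorem.** $m_g=(\mu g/e)^g\,e^{O(g^{2/3}\log g)}$.

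*Proof.* Let $T_g$ be the number of gluings of $3g-2$ tetrahedra whose corner graph is a tree.

Apply enlargement (I) to such a gluing, numbering the new tetrahedra last. The new corner graph is connected and has one cycle, so it can be directed as required. Deleting the last two tetrahedra recovers the original gluing. Thus $T_g\le D_g$. The upper bound follows from (2.1) and Lemmas 2.2 and 3.1.

For the lower bound, take $g$ large and set
$$k=\lceil Kg^{2/3}\rceil,\qquad n=g-5k-1 .$$
Begin with a directed gluing of $3n$ tetrahedra having at most $k$ cycles. We alter it in four steps.

1. Choose an edge in each cycle and undo the pairing to which it belongs. The corner graph becomes a forest with at most $3k$ components.
2. Use (II) fewer than $3k$ times to make the identification space connected. By Lemma 2.1 it is a handlebody with at most $3k$ vertices, all in its boundary.
3. The boundary is connected, so as long as there is more than one vertex, some boundary face has two distinct vertices. Join them by (I). After fewer than $3k$ such steps, the corner graph is a tree.
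4. We now have at most $3n+15k$ tetrahedra. Their number is $1$ modulo $3$, because a tree on $4t$ corners has $4t-1$ edges. Use (II) repeatedly to bring the number to $3n+15k+1=3g-2$.

Give the new tetrahedra the highest numbers. Every pairing we added involves a new tetrahedron. So the directed gluing is recovered by deleting the new tetrahedra, restoring at most $k$ pairings, and choosing the directions of at most $k$ cycles. There are $g^{O(k)}$ ways to do this.

By Lemma 3.2, $T_g\geq g^{-O(k)}D_n$. It follows from (2.1) that $m_g\geq g^{-O(k)}d_n$. Since $n=g-O(k)$, Lemma 3.1 gives the lower bound. ∎

## 4. The number of minimal layered-triangulations

We recall the construction from [11]. A *$g$-spine* is a one-vertex triangulation of a compact connected surface, orientable or not, with one boundary component and Euler characteristic $1-g$. It has $2g-1$ triangles and $3g-2$ interior edges. Layering one tetrahedron on each interior edge, in any order, gives a *minimal layered-triangulation* of the genus-$g$-handlebody.

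Let $s_g$ be the number of $g$-spines, and let $w_g$ be the number of one-vertex triangulations of the closed orientable surface of genus $g$, both up to isomorphism. By Walsh and Lehman [18], the number of the latter with a chosen orientation and a chosen directed edge is
$$\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}.$$
Hence
$$w_g=g^{O(1)}(12g/e)^{2g}. \tag{4.1}$$

**4.1. Lemma.** $g^ge^{-O(g)}\le s_g\le g^{O(1)}(12g/e)^g$.

*Proof.* To build a spine from $2g-1$ triangles, choose the boundary side, pair the other sides, and identify each pair in one of two ways. A spine has at most two automorphisms, so
$$s_g\le\frac{2\,(6g-3)\,(6g-5)!!\,2^{3g-2}}{(2g-1)!\,6^{2g-1}} .$$
This gives the upper bound.

For the lower bound, take a one-vertex triangulation of the closed surface of genus $h=\lfloor g/2\rfloor$. Undo the identification along one edge, and insert a triangle along two of its sides, respecting orientation. The result is a $2h$-spine. If $g$ is odd, attach another triangle to the boundary edge, and attach the one-triangle Möbius band to one of the two free sides. Only $g^{O(1)}$ closed triangulations lead to a given spine, so (4.1) applies. ∎

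**4.2. Theorem.** $g^ge^{-O(g)}\le\ell_g\le g^{O(1)}(318g/e)^g$.

*Proof.* Every spine is a subcomplex of some minimal layered-triangulation. The latter has $8g-5$ faces, so $\ell_g\geq s_g/2^{8g-5}$. This is the lower bound.

For the upper bound, consider a minimal layered-triangulation with $t=3g-2$ tetrahedra. In each tetrahedron, call the angle along which it was layered and the opposite angle *diagonal*. Call the other four angles *lateral*.

An interior edge of the spine is layered on once, and an edge created by a layering is never layered on. So every edge carries exactly one diagonal angle, except the boundary edge of the spine, which carries none.

The angles of each edge form a path. Direct this path toward its diagonal angle. For the exceptional edge, direct it toward an arbitrarily chosen angle, which we call the root. Every lateral angle other than the root then exits through one of its two faces.

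A face contains only two lateral angles, and each pairing accounts for exactly three exits. So each of the $4g-3$ pairings joins a face with one exit to a face with two exits, and the exits determine the identification. Boundary faces have no exits.

In one tetrahedron there are $16$ ways to choose exits for the four lateral angles. Of these, $2$ give no face with two exits, $12$ give one such face, and $2$ give two. Put $P(z)=2+12z+2z^2$. If we give the root an arbitrary exit as well, at least $4g-3$ faces have two exits. So, for any $z\ge1$, the number of gluings that are minimal layered-triangulations is at most
$$3^t\cdot4t\cdot P(z)^t z^{-(4g-3)}\cdot(4g-3)!\,.$$
The four factors count the diagonal angles, the root, the exits and the pairings. By (2.1) and Stirling's formula,
$$\ell_g\le g^{O(1)}\left(\frac{4^4P(z)^3}{12^3z^4}\cdot\frac ge\right)^g .$$
At $z=7/2$ the constant $4^4P(z)^3/(12^3z^4)$ is less than $318$. ∎

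Theorems 3.3 and 4.2 prove Theorem A. Jaco and Rubinstein also ask which triangulations occur on the boundaries of minimal layered-triangulations. Comparing Theorem 3.3 with (4.1) shows that very few do.

**4.3. Corollary.** *At most a proportion $g^{-g}e^{O(g)}$ of the one-vertex triangulations of the closed orientable surface of genus $g$ occur as the boundary of a minimal triangulation of a handlebody.*

## 5. The $L_g$ graph

Fix a closed orientable surface $S$ of genus $g\geq2$. Let $G$ be its mapping class group and $G^\pm$ the extended mapping class group. Let $\mathcal H$ be the set of handlebodies with boundary $S$, two being equal if the identity of $S$ extends to a homeomorphism between them. The group $G$ acts transitively on $\mathcal H$. We make $\mathcal H$ a graph using a finite generating set of $G^\pm$.

Each $x\in\mathcal H$ determines a Lagrangian subspace of $H_1(S;\mathbb Q)$, the kernel of the map to the homology of the handlebody. The stabilizer of $x$ preserves this subspace.

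**5.1. Lemma.** *The graphs $\mathcal H$ and $L_g$ are quasi-isometric.*

*Proof.* Fix a one-vertex triangulation $\tau$ of $S$, with vertex $v$. Send $x\in\mathcal H$ to the vertex $[x,\tau]$ of $L_g$.

The flip graph of $(S,v)$ is connected and locally finite. The extended mapping class group of $(S,v)$ acts on it with finite stabilizers and finitely many orbits, so the orbit map is a quasi-isometry (see [5]). This group maps onto $G^\pm$.

Since $[\gamma x,\tau]=[x,\gamma^{-1}\tau]$, our map is Lipschitz and its image is coarsely dense. Conversely, a path of length $r$ from $[x,\tau]$ to $[x',\tau]$ gives $r$ flips from $\tau$ to $\gamma^{-1}\tau$, for some $\gamma$ with $\gamma x=x'$. This $\gamma$ has word length $O(r+1)$. ∎

*Ends.* A subset $A$ of a $G$-set is *almost invariant* if $\gamma A$ differs from $A$ by a finite set for every $\gamma\in G$. A subgroup $H$ has *codimension one* if $G/H$ has an almost invariant subset that is neither finite nor cofinite. Equivalently, its coset graph has more than one end.

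In genus $2$ we use the following theorem of Oertel [15] and McCullough [14]: *if a nonzero power of the Dehn twist about an essential curve extends over a handlebody, then the curve bounds a disk in that handlebody.*

**5.2. Theorem.** *Let $X$ be a transitive $G$-set. Suppose that either $g\geq3$ and each point stabilizer preserves a Lagrangian subspace of $H_1(S;\mathbb Q)$, or $g=2$ and $X=\mathcal H$. Then every almost invariant subset of $X$ is finite or cofinite.*

*Proof.* We use the Lickorish generators [7]. There are disjoint one-holed tori $Y_1,\dots,Y_g$ in $S$, and curves $a_i,b_i\subset Y_i$ and $c_1,\dots,c_{g-1}$, whose Dehn twists generate $G$. The curve $c_i$ misses every $a_j$, and it misses $Y_j$ unless $j=i$ or $j=i+1$.

Choose $\alpha_j\in G$ supported in $Y_j$, with trace on $H_1(Y_j)$ equal to $3$ for $j=1$ and to $4$ for $j\ge2$.

We claim that for each $j\geq2$, the group $\langle\alpha_1,\alpha_j\rangle\cong\mathbb Z^2$ acts freely on $X$. Suppose a symplectic map preserves a rational Lagrangian $L$. Its actions on $L$ and on $H_1(S;\mathbb Q)/L$ are dual. So every irreducible polynomial $u^2-ku+1$ divides its characteristic polynomial an even number of times. However, a nonzero power of $\alpha_1$ contributes one such factor, with roots in $\mathbb Q(\sqrt5)$, and a nonzero power of $\alpha_j$ contributes one with roots in $\mathbb Q(\sqrt3)$. These factors are distinct, which proves the claim.

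Let $A\subset X$ be almost invariant. Call a function $X\to\{0,1\}$ *admissible* if it differs from the characteristic function of $A$ at only finitely many points. The group $G$ permutes the admissible functions.

Only finitely many $\alpha_1$-edges and $\alpha_j$-edges join $A$ to its complement. So the characteristic function of $A$ is constant on all but finitely many orbits of $\langle\alpha_1,\alpha_j\rangle$. On each remaining orbit it is constant outside a finite set, because $\mathbb Z^2$ has one end. Hence some admissible function is invariant under both $\alpha_1$ and $\alpha_j$.

All orbits of each $\alpha_i$ are infinite, so at most one admissible function is invariant under $\alpha_i$. Taking $i=1$, we see that the functions just found, for $j=2,\dots,g$, are all the same function $f$. If $\gamma$ commutes with some $\alpha_i$, then $\gamma f$ is admissible and $\alpha_i$-invariant, so $\gamma f=f$.

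When $g\geq3$, each Lickorish curve misses some $Y_i$. So $f$ is invariant under $G$.

When $g=2$, this argument covers every generator except the twist $\delta$ about $c_1$. The function $\delta f-f$ has finite support. It is invariant under the twists about $a_1$ and $a_2$, since these fix $f$ and commute with $\delta$. Each point of its support is therefore fixed by nonzero powers of both twists.

By the theorem quoted above, the only possible point of the support is the unique handlebody $x_0$ in which $a_1$ and $a_2$ bound disks. The curve $c_1$ misses $a_1\cup a_2$, so it also bounds a disk in $x_0$. Thus $\delta$ fixes $x_0$, and $\delta f-f$ vanishes there as well. So $f$ is again invariant under $G$.

In both cases $f$ is constant, and $A$ is finite or cofinite. ∎

**5.3. Corollary.** *For $g\geq3$, no subgroup of $G$ that preserves a rational Lagrangian has codimension one. This applies to every group of mapping classes that extend over a given compact orientable $3$-manifold with boundary $S$.*

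*Amenability.* The obstruction is already visible in homology.

**5.4. Proposition.** *The graph $\mathcal H$ is non-amenable.*

*Proof.* Suppose it has a Følner sequence. Push the uniform measures on these sets forward to the compact space of Lagrangians in $H_1(S;\mathbb R)$, and pass to a limit. We obtain a $G$-invariant probability measure.

Let $a$ be the class of a non separating curve, and let $L$ be a Lagrangian not containing $a$. Under powers of the Dehn twist, $L$ converges to $(L\cap a^\perp)+\mathbb Ra$, which is different from $L$. By Poincaré recurrence, almost every Lagrangian contains $a$. Applying this to two curves that cross once gives a contradiction. ∎

*Large balls.* Let $\mathcal{PML}$ be the space of projective measured laminations on $S$. Let $Z$ be the kernel of the action of $G^\pm$ on it. Then $Z$ has order at most two, and it acts trivially on $\mathcal H$ because it fixes every curve. We use the following standard facts.

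- Curves are dense in $\mathcal{PML}$, and the pairs of attracting and repelling fixed points of pseudo-Anosov classes are dense in $\mathcal{PML}\times\mathcal{PML}$ [13].
- The positive powers of a pseudo-Anosov class converge to its attracting point, uniformly on compact sets missing its repelling point [10].
- The closure of the set of meridians of a handlebody is a proper subset of $\mathcal{PML}$ [12].

**5.5. Proposition.** *For every $R$, some ball of radius $R$ in $\mathcal H$ is isometric to a ball of radius $R$ in the Cayley graph of $G^\pm/Z$.*

*Proof.* We first show that the fixed set in $\mathcal{PML}$ of any $\gamma\notin Z$ is nowhere dense. Suppose $\gamma$ fixes a nonempty open set $U$ pointwise. Choose a curve $a\in U$, with Dehn twist $\delta$, and let $b$ be any curve crossing $a$. Then $\delta^nb\in U$ for large $n$. Hence
$$\delta^nb=\gamma\delta^nb=\delta^{\pm n}\gamma b,$$
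with the minus sign when $\gamma$ reverses orientation. The minus sign cannot hold for all large $n$. So $\gamma b=b$. Such curves $b$ are dense, and therefore $\gamma\in Z$.

Now let $F$ be a finite subset of $G^\pm\setminus Z$, and let $x\in\mathcal H$. Write $\mathcal M$ for the closure of the meridians of $x$. Choose a pseudo-Anosov class $\varphi$ whose repelling point is outside $\mathcal M$ and whose attracting point $\lambda$ is moved by every element of $F$. The sets $\varphi^n\mathcal M$ shrink to $\lambda$. So, for large $n$, no element of $F$ preserves $\varphi^n\mathcal M$, and none fixes $\varphi^nx$.

Taking for $F$ all elements outside $Z$ of length at most $4R$ gives the required ball about $\varphi^nx$. ∎

*Proof of Theorem B.* All three properties are quasi-isometry invariants of graphs of bounded degree. By Lemma 5.1 it suffices to prove them for $\mathcal H$.

By Proposition 5.4, $\mathcal H$ is non-amenable, and in particular infinite. If it had more than one end, it would contain an infinite set with infinite complement and finite boundary. Such a set is almost invariant, contrary to Theorem 5.2.

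If $\mathcal H$ were hyperbolic, then by Proposition 5.5 and the four-point condition, so would be $G^\pm/Z$. But this group contains $\mathbb Z^2$. ∎

## 6. $2$-symmetric triangulations

A one-vertex triangulation of $S$ is *$2$-symmetric* if it is the lift of a $g$-spine under a two-sheeted covering branched along the boundary of the spine [11]. This property depends only on the isomorphism class of the triangulation of $S$, which we call its *type*. A type has $O(g)$ automorphisms. So there are $g^{O(1)}s_g$ $2$-symmetric types, out of $w_g$ types in all.

The following lemma is an instance of the method of [17], applied to surfaces in [5]. We include the proof for the sake of the constant.

**6.1. Lemma.** *At most $(r+1)\,4^{4g-2+2r}$ types can be reached from a given type by at most $r$ flips.*

*Proof.* In a sequence of $j$ flips, $4g-2+2j$ triangles occur. Label each of them by the side whose flip destroys it, or by a fourth symbol if it survives.

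Replay the sequence as follows. At each stage, use a fixed rule to choose an edge that is the label of both adjacent triangles. Flip it, and record the labels of the two new triangles.

Such an edge exists until all the flips have been made, namely the edge of the earliest flip not yet made. Conversely, any such edge corresponds to a flip of the original sequence, since neither adjacent triangle can be destroyed in any other way. So the replay only reorders commuting flips, and it ends at the same triangulation.

The final type is thus determined by a word of length $4g-2+2j$ in four symbols. Now sum over $j\le r$. ∎

We also use the theorem of Disarlo and Parlier [5] that *any two types of one-vertex triangulation of genus $g$ are related by $O(g\log g)$ flips.*

*Proof of Theorem C.* The flip walk projects to an irreducible Markov chain on the finite set of types. This chain is the quotient of the simple random walk on the flip graph. Its stationary measure therefore gives each type a weight inversely proportional to its number of automorphisms, and so is uniform up to a factor $O(g)$. By the ergodic theorem, the proportion of time spent at $2$-symmetric vertices is almost surely
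$$g^{O(1)}\,s_g/w_g=g^{-g}e^{O(g)},$$
where we have used Lemma 4.1 and (4.1).

A sequence of flips between types lifts to a path in $L_g$, starting at any vertex of the initial type. So the distance from a vertex to the $2$-symmetric vertices equals the distance from its type to the $2$-symmetric types. By [5], this is $O(g\log g)$.

Finally, take $r=\lfloor\frac13g\log g\rfloor$ in Lemma 6.1. The types within distance $r$ of a $2$-symmetric type have stationary measure at most
$$e^{O(g)}\,16^r\,s_g/w_g\le e^{O(g)}\,g^{-\left(1-\frac13\log16\right)g}.$$
Since $\log16<3$, this tends to zero. ∎

We close with the part of the counting problem that remains. The proof of Theorem 4.2 counts triangulations together with a choice of diagonal angles, and one triangulation may admit many such choices. Moreover, not every configuration counted there comes from a layering.

**6.2. Question.** Does $\ell_g^{1/g}/g$ converge, and if so, what is its limit?
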